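\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\JSP{\mathcal{JSP}}
\DeclareMathOperator{\JS}{JS}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\des}{des}

\begin{document}

\title{Jacobi-Stirling polynomials and placements in boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gessel, Lin and Zeng that expresses
the diagonal generating function of the Jacobi-Stirling numbers
$\JS(n+k,n;z)$ through the descents of Jacobi-Stirling permutations.
When letters are placed in a row of boxes, the Stirling condition says only
that two equal letters close an interval of boxes to all smaller letters.
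The theorem follows by counting the boxes that stay open.
\end{abstract}

\maketitle

\section{Introduction}

The powers of the Jacobi differential operator with parameters
$\alpha,\beta$ were expanded by Everitt et al.~\cite{ev}. The coefficients
that occur depend only on $z=\alpha+\beta+1$ and are known as the
\emph{Jacobi-Stirling numbers} of the second kind. They are determined by
\begin{equation}\label{eq:JS}
x^n=\sum_{k=0}^{n}\JS(n,k;z)\prod_{i=0}^{k-1}\bigl(x-i(i+z)\bigr).
\end{equation}
The values $\LS(n,k)=\JS(n,k;1)$ are the \emph{Legendre-Stirling numbers}.

Gessel and Stanley~\cite{gs} showed that the generating function of a diagonal
of the ordinary Stirling numbers has a numerator that counts Stirling
permutations by descents. Egge~\cite{eg} found the Legendre-Stirling
counterpart, and Gessel, Lin and Zeng~\cite{glz} treated general $z$.
Their result concerns the \emph{Jacobi-Stirling polynomials}
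\[
f_k(n;z):=\JS(n+k,n;z)=\sum_{i=0}^k p_{k,i}(n)z^i
\]
and the following permutations. Let $M_k$ be the multiset with two copies of
each letter of $[k]=\{1,\dots,k\}$ and one copy of each letter of
$[\bar k]=\{\bar1,\dots,\bar k\}$, in the order
$\bar1<1<\bar2<2<\dots<\bar k<k$. For $S\subseteq[\bar k]$, write
$M_{k,S}=M_k\setminus S$.

\begin{definition}
A permutation of $M_{k,S}$ is a Jacobi-Stirling permutation if, for each
$m\in[k]$, no letter smaller than $m$ stands between the two copies of $m$.
The set of all these permutations with $|S|=i$ is denoted by $\JSP_{k,i}$.
\end{definition}

A \emph{descent} of a word $\pi=\pi_1\cdots\pi_L$ is an index $l<L$ with
$\pi_l>\pi_{l+1}$, and $\des\pi$ is the number of descents. Our purpose is to
give a simpler proof of the two main results of~\cite{glz}.

\begin{theorem}[Gessel, Lin and Zeng]\label{thm1}
Let $k\ge1$ and $0\le i\le k$. There are positive integers
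$a_{k,i,1},\dots,a_{k,i,2k-i}$ such that
\begin{equation}\label{eq:main}
\sum_{n\ge0}p_{k,i}(n)t^n=\frac{\sum_{j=1}^{2k-i}a_{k,i,j}t^j}{(1-t)^{3k-i+1}}.
\end{equation}
\end{theorem}

\begin{theorem}[Gessel, Lin and Zeng]\label{thm2}
Exactly $a_{k,i,j}$ of the permutations in $\JSP_{k,i}$ have $j-1$ descents.
\end{theorem}

For example, $\JSP_{1,0}=\{\bar111,\,11\bar1\}$ and $\JSP_{1,1}=\{11\}$, so
the numerators for $k=1$ are $t+t^2$ and $t$. In the trivial case $k=0$ we have
$p_{0,0}(n)=1$, and the numerator is $1$.

In \cite{glz}, Theorem~\ref{thm1} is obtained from the degree and zeros of
$p_{k,i}$, reciprocity for rational generating functions, and a five-term
recurrence extracted from a differential equation. Theorem~\ref{thm2} is then
proved either by $P$-partitions and a recursive bijection, or by checking that
recurrence case by case. A shorter route goes through the work of
Dzhumadil'daev and Yeliussizov~\cite[Section~2]{dy} on arbitrary multisets.
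They follow the number of descents as the largest letter is inserted, convert
the resulting recurrence into a differential equation, and solve for the
coefficients of the series. One can apply this to each $M_{k,S}$ and sum
over~$S$.

The proof below is a single count. It needs no recurrence for the
$a_{k,i,j}$, no derivatives and no posets, and it never asks how an insertion
changes the descents. Its setting is classical: our placements are the barred
permutations used by Gessel and Stanley~\cite{gs} (see also~\cite{eg}), in the
language of balls and boxes found in Petersen~\cite{pe}, and
Lemma~\ref{lem:boxes} is their standard generating function. The
simplification comes from Lemma~\ref{lem:closed}, which turns the Stirling
condition into a condition on boxes. The largest letters can then be placed
first, while the boxes are still empty.

Section~2 contains these two lemmas, and Section~3 proves both theorems.
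In Section~4 we deduce Egge's theorem from the same count.

\section{Placements in boxes}

A \emph{placement} of a multiset $M$ in $n$ boxes is a distribution of its
letters among boxes numbered $1,\dots,n$. Equal letters are indistinguishable,
and boxes may be empty. The \emph{word} of the placement is obtained by reading
the boxes from left to right, each in weakly increasing order.

\begin{lemma}\label{lem:boxes}
Let $\pi$ be a word of length $L\ge1$, and let $c_\pi(n)$ be the number of
placements in $n$ boxes whose word is $\pi$. Then
\[
\sum_{n\ge0}c_\pi(n)t^n=\frac{t^{\des\pi+1}}{(1-t)^{L+1}}.
\]
\end{lemma}

\begin{proof}
Such a placement is given by the box numbers $1\le b_1\le\dots\le b_L\le n$ of
the successive letters of $\pi$, subject only to $b_l<b_{l+1}$ at each descent
$l$. Equivalently, $b_1,\,b_2-b_1,\,\dots,\,b_L-b_{L-1},\,n-b_L$ are $L+1$
nonnegative integers with sum $n$, of which $\des\pi+1$ specified ones are
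positive.
\end{proof}

Call a placement of $M_{k,S}$ \emph{admissible} if its word is a
Jacobi-Stirling permutation. If the two copies of $m$ lie in boxes $u\le v$,
we say that $m$ \emph{closes} the boxes $u+1,\dots,v$.

\begin{lemma}\label{lem:closed}
A placement of $M_{k,S}$ is admissible if and only if, for each $m\in[k]$, the
boxes closed by $m$ contain no letter smaller than $m$.
\end{lemma}

\begin{proof}
A smaller letter is read after a given copy of $m$ exactly when it lies in a
later box. So a smaller letter in box $w$ is read between the two copies of
$m$ exactly when $u<w\le v$.
\end{proof}

For example, the placement
\[
\begin{array}{|c|c|c|c|c|}
\hline
\rule{0pt}{13pt}\bar1\;1\;2\;3&\phantom{33}&\;3\;&2\;\bar3&\;1\;\\
\hline
\end{array}
\]
of $M_{3,\{\bar2\}}$ is admissible. The letter $3$ leaves boxes $1,4,5$ open,
the letter $2$ leaves boxes $1,5$ open, and the letter $1$ leaves only box $1$
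open.

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}

Multiplying \eqref{eq:JS} by $x$ and writing $x=(x-k(k+z))+k(k+z)$ in the
$k$th term gives the usual recurrence
\[
\JS(n+1,k;z)=\JS(n,k-1;z)+k(k+z)\JS(n,k;z).
\]
Thus $f_k(n;z)-f_k(n-1;z)=n(n+z)f_{k-1}(n;z)$ for $k,n\ge1$. By \eqref{eq:JS}
we also have $f_0(n;z)=1$, and $f_k(0;z)=0$ for $k\ge1$. Hence
\begin{equation}\label{eq:f}
f_k(n;z)=\sum_{r=1}^n r(r+z)f_{k-1}(r;z)\qquad(k\ge1,\ n\ge0).
\end{equation}

\begin{proposition}\label{prop:count}
Give each admissible placement of $M_{k,S}$ in $n$ boxes the weight $z^{|S|}$.
The total weight of these placements, over all $S\subseteq[\bar k]$, is
$f_k(n;z)$.
\end{proposition}

\begin{proof}
We use induction on $k$. For $k=0$ there is only the empty placement. For
$k\ge1$, we build a placement satisfying Lemma~\ref{lem:closed} in three steps.
\begin{itemize}
\item[(i)] Put the two copies of $k$ in boxes $u\le v$. All other letters must
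go into the $r=n-(v-u)$ boxes left open. Each $r\in[n]$ arises in $r$ ways,
namely for $u=1,\dots,r$.
\item[(ii)] Put $\bar k$ in one of the $r$ open boxes, or omit it. Since
$\bar k$ exceeds every $m<k$, there is no other restriction on it. This gives
the factor $r+z$.
\item[(iii)] Place the remaining letters. The conditions for $m<k$ depend only
on the relative order of the boxes that hold these letters, so they ask
precisely for an admissible placement of some $M_{k-1,S'}$ in the $r$ open
boxes. By induction this gives the factor $f_{k-1}(r;z)$.
\end{itemize}
The total weight is therefore the right-hand side of \eqref{eq:f}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
The coefficient of $z^i$ in Proposition~\ref{prop:count} gives
$p_{k,i}(n)=\sum_{\pi\in\JSP_{k,i}}c_\pi(n)$. Each such $\pi$ has length
$3k-i$, so by Lemma~\ref{lem:boxes},
\[
\sum_{n\ge0}p_{k,i}(n)t^n
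=\frac{\sum_{\pi\in\JSP_{k,i}}t^{\des\pi+1}}{(1-t)^{3k-i+1}}.
\]
It remains to see that the exponents in the numerator are exactly
$1,\dots,2k-i$. The first copy of each $m\in[k]$ is followed by a letter at
least as large, so $\des\pi+1\le(3k-i)-k$. Conversely, let $1\le j\le 2k-i$
and take any $S$ of size $i$. List the $2k-i$ distinct letters of $M_{k,S}$ in
increasing order, reverse the first $j$ of them, and replace each unbarred $m$
by $mm$. The result lies in $\JSP_{k,i}$ and has $j-1$ descents.
\end{proof}

\begin{remark}
The preliminary facts about $p_{k,i}$ used in \cite{glz} now come out as
consequences. Expanding \eqref{eq:main} gives
\[
p_{k,i}(n)=\sum_{j=1}^{2k-i}a_{k,i,j}\binom{n+3k-i-j}{3k-i},
\]
which is a polynomial in $n$ of degree $3k-i$ vanishing at $0,-1,\dots,-k$.
\end{remark}

\section{Legendre-Stirling permutations}

The \emph{Legendre-Stirling permutations} of $M_k$ are the words of
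$\JSP_{k,0}$, with descents counted as though $\bar m$ and $m$ were equal.
We write $\des'\pi$ for this number of descents.

\begin{theorem}[Egge \cite{eg}]
For $k\ge1$,
\[
\sum_{n\ge0}\LS(n+k,n)t^n
=\frac{\sum_{\pi\in\JSP_{k,0}}t^{\des'\pi+1}}{(1-t)^{3k+1}}.
\]
\end{theorem}

\begin{proof}
By the argument of Lemma~\ref{lem:boxes}, the coefficient of $t^n$ on the
right counts the ways to cut a word of $\JSP_{k,0}$ into $n$ possibly empty
factors, each weakly increasing when $\bar m$ and $m$ are regarded as equal.
Delete every $\bar m$ that directly follows an $m$ in the same factor; this $m$
is necessarily the second copy. The factors are now weakly increasing in the
original order, so they are the boxes of an admissible placement of $M_{k,S}$,
where $S$ is the set of deleted letters.

Conversely, given an admissible placement of $M_{k,S}$, restore each
$\bar m\in S$ directly after the second $m$, in the same box. If $\bar m$ falls
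between two equal letters, then so does this $m$, and hence those letters are
smaller than $\bar m$. The new word thus lies in $\JSP_{k,0}$, and the two
operations are mutually inverse. By Proposition~\ref{prop:count}, the
coefficient equals $f_k(n;1)=\LS(n+k,n)$.
\end{proof}

The device of restoring the missing barred letters is taken from
\cite[Section~5]{glz}, where it follows an inclusion-exclusion argument. With
placements that argument is not needed.

Finally, Gessel, Lin and Zeng conjectured that the numerator in
\eqref{eq:main} has only real zeros, and they noted that this holds for $i=0$
and $i=k$. Ma and Wang~\cite{mw} have recently proved the cases
$i\in\{1,2,3,k-2,k-1\}$. Our argument does not address this conjecture.

\end{document}
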